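\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title[Coprimality of $p-1$ and $|E(\F_p)|$]{Coprimality of $p-1$ and the Order of an Elliptic Curve Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G05; Secondary 11N36, 11R45, 11F30, 11G10}
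\keywords{Reduction of elliptic curves modulo primes, semi-abelian varieties, shifted primes, Chebotarev density theorem}

\begin{abstract}
For every elliptic curve $E/\Q$ we show that $\gcd(|E(\F_p)|,p-1)\le 2$ for a positive proportion of the primes $p$. Apart from finitely many square classes of discriminants, we show that the two numbers are coprime infinitely often if and only if $E$ has no rational point of order $2$. We also give analogues for modular forms and abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the Coprimality Problem}
Let $E/\Q$ be an elliptic curve with discriminant $\Delta_E$ and conductor $N_E$. For a prime $p\nmid N_E$, let $E(\F_p)$ be the group of points of the reduced curve, and write
\[
|E(\F_p)|=p+1-a_p,\qquad \kappa_p=\gcd\bigl(|E(\F_p)|,\,p-1\bigr).
\]

In the 1970s, Serre showed under GRH that the primes for which $E(\F_p)$ is cyclic have a density (cf.~\cite{Serre78}, and \cite{CoMu} for the error term). In 1990, Gupta and R.~Murty proved without GRH that there are $\gg x/(\log x)^2$ such primes up to $x$, provided $E$ has an irrational point of order $2$ (cf.~\cite{GM}).

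The next algebraic group for which one can ask this question is the semi-abelian surface $E\times\mathbb G_m$. By the Weil pairing, $E(\F_p)$ can contain $(\Z/\ell\Z)^2$ only if $\ell\mid p-1$. Hence,
\[
E(\F_p)\times\F_p^\times\text{ is cyclic}\iff\kappa_p=1.
\]
In 2021, Arala studied the primes with $\kappa_p=1$ and computed, for a fixed prime $\ell$, the density of those with $\ell\mid\kappa_p$ (cf.~\cite{Arala}). For large $\ell$ it is of order $\ell^{-2}$. Thus, one expects $\kappa_p=1$ for a positive proportion of the primes unless some finite set of primes $\ell$ prevents it.

A supersingular prime $p\ge5$ has $\kappa_p=2$. For a curve with complex multiplication (a CM curve), half of all primes are supersingular. For a non-CM curve there are infinitely many by Elkies' theorem of 1987 (cf.~\cite{Elkies87}), but only $O(x^{3/4})$ up to $x$ (cf.~\cite{Elkies91}). As far as we know, even under GRH, it has not been shown for any non-CM curve that $\kappa_p$ is bounded on a set of primes of positive density, or that $\kappa_p=1$ infinitely often.

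The difficulty lies with the large primes $\ell$. In Serre's problem, a prime $\ell$ that spoils cyclicity satisfies $\ell^2\mid|E(\F_p)|$, and an elementary count disposes of all $\ell>x^{1/4+\varepsilon}$. Here we only know that $\ell$ divides $p-1$ and $a_p-2$. Such an $\ell$ may be as large as $2\sqrt x$, which is well outside the range where the Chebotarev density theorem is of use under GRH.

\subsection{The aim of this paper}
Throughout, $p$ and $\ell$ denote primes, and densities are taken relative to the set of all primes.

We wish to decide when $\kappa_p=1$ infinitely often, and how small $\kappa_p$ can be made on a set of positive density. One obstruction is immediate, since rational torsion injects into $E(\F_p)$ for odd $p\nmid N_E$.

\begin{prop}\label{P:easy}
If $E$ has a rational point of order $2$, then $\kappa_p$ is even for every $p\nmid 2N_E$.
\end{prop}

This is not the only obstruction. The curve $y^2=x^3+4$ has no rational point of order $2$, while $(0,2)$ has order $3$. Let $p\ge5$. If $p\equiv1\bmod3$, then $3\mid\kappa_p$. If $p\equiv2\bmod3$, then $|E(\F_p)|=p+1$ and $\kappa_p=2$. So $\kappa_p$ is never $1$. What links the primes $2$ and $3$ here is that $\Delta_E\in-3\,\Q^{\times2}$. Our first theorem shows that examples of this kind are confined to finitely many square classes.

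We do not assume GRH. We do use two theorems from preprints of 2026: a bilinear estimate for shifted primes due to OpenAI \cite{PD}, and the zero-free half-plane for Hecke $L$-functions over all number fields in the form given by Liu \cite{Liu}. They are stated as Lemmas \ref{L:typeII} and \ref{L:QRH} below.

\subsection{Results for Elliptic Curves}

\begin{theorem}\label{T:coprime}
There are an absolute constant $c_0>0$ and a finite set $\mathcal D\subset\Q^\times/\Q^{\times2}$ with the following property. If $E/\Q$ has no rational point of order $2$ and the class of $\Delta_E$ is not in $\mathcal D$, then the primes with $\kappa_p=1$ have upper density at least $c_0$.
\end{theorem}

Thus, outside $\mathcal D$, the group $E(\F_p)\times\F_p^\times$ is cyclic for infinitely many $p$ if and only if $E$ has no rational point of order $2$. By Hilbert's irreducibility theorem, almost all curves ordered by height satisfy the hypotheses of Theorem \ref{T:coprime}. The example above shows that $\mathcal D$ cannot be empty.

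If a common factor $2$ is allowed, there are no exceptions.

\begin{theorem}\label{T:two}
There is an absolute constant $c_1>0$ such that, for every elliptic curve $E/\Q$, the primes with $\kappa_p\le2$ have lower density at least $c_1$.
\end{theorem}

By Proposition \ref{P:easy}, the bound $2$ is best possible.

\subsection{Results for Modular Forms and Abelian Varieties}

\begin{theorem}\label{T:forms}
Let $f=\sum_{n\ge1}a_f(n)q^n$ be a non-CM newform of weight at least $2$, with trivial character and integer coefficients, and let $t\in\Z$. Then, $\gcd(a_f(p)-t,\,p-1)\le2$ for a set of primes of positive lower density.
\end{theorem}

In particular, this applies to $\gcd(a_p,p-1)$ for a non-CM curve. Since Ramanujan's $\tau(p)$ is always even, it also gives $\gcd(\tau(p),p-1)=2$ for a positive proportion of the primes.

\begin{theorem}\label{T:AV}
Let $A/\Q$ be an abelian variety of dimension $g$.
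\begin{enumerate}
\item The odd part of $A(\F_p)$ can be generated by $g$ elements for a set of primes of positive lower density.
\item If $\Gal(\Q(A[\ell])/\Q)$ contains $\Sp_{2g}(\F_\ell)$ for all large $\ell$, then $\gcd(|A(\F_p)|,p-1)\le2$ for a set of primes of positive lower density.
\end{enumerate}
\end{theorem}

As in the work of Gupta and Murty, we avoid the large primes $\ell$ by controlling the factorization of $p-1$. They arrange for its odd prime factors to be large. We need them to be small, and the following result provides this.

\begin{prop}\label{P:sieve}
For each $\delta\in(0,1/100]$ there is $c(\delta)>0$ such that, for each $z\ge3$ and all $x\ge x_0(\delta,z)$, there are at least
\[
\frac{c(\delta)}{\log z}\cdot\frac{x}{\log x}
\]
primes $p\in(x,3x]$ with $p\equiv3\bmod4$ for which every odd prime factor of $p-1$ lies in $(z,x^\delta]$.
\end{prop}

Without the conditions at the primes up to $z$, this is contained in the Poisson--Dirichlet law of \cite{PD}. We need those conditions, and also the dependence on $z$. We deduce Proposition \ref{P:sieve} from the bilinear estimate of \cite{PD} by means of Chebyshev's identity for $\log n$, in the tradition of Goldfeld \cite{Goldfeld}. A theorem of Fouvry and Radziwi\l\l{} \cite{FR} gives a level of distribution beyond $1/2$, and this keeps the deduction short.

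The primes $\ell\in(z,x^\delta]$ are then handled by the zero-free half-plane. A construction of special shifted primes is also combined with a zero-free strip in \cite{Artin}, for Artin's conjecture on primitive roots. Finally, the prime $2$ is handled by an orthogonality argument, which is possible because the same set of primes serves for all curves.

\begin{rem}
We do not obtain an asymptotic formula. Theorem \ref{T:coprime} gives only upper density, and its proof bounds the size of $\mathcal D$ without identifying its elements. The last two limitations arise because Lemma \ref{L:typeII} does not allow us to impose a Chebotarev condition in Proposition \ref{P:sieve}.
\end{rem}

\section{Proof of Proposition \ref{P:sieve}}

\subsection{Preliminaries}
We call a positive integer \emph{$w$-rough} if it has no prime factor $\le w$. Put
\[
L=\log x,\qquad W=\exp(L^{0.24}),\qquad V(w)=\prod_{\ell\le w}\Bigl(1-\frac1\ell\Bigr).
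\]
Given an integer $K\ge1$, fix numbers $0.1<e_1<\dots<e_K<0.2$. Let $\cQ_i$ be the set of primes in $[\exp(L^{e_i}),\exp(2L^{e_i})]$, and let $\cQ$ be the union of these sets, which are disjoint for large $x$. By Mertens' theorem,
\[
V_i:=\sum_{\ell\in\cQ_i}\frac1\ell=\log2+o(1).
\]
Let $k_i(h)$ be the number of primes of $\cQ_i$ that divide $h$, and define
\[
\cW(h)=\prod_{i=1}^K\frac{k_i(h)\,2^{1-k_i(h)}}{V_i}.
\]
Note that $0\le\cW(h)\le2^K$ for large $x$.

The first lemma is the case $q=1/2$, $v=0$, $C=1$, $D_*=6$ of the theorem cited.

\begin{lemma}[{\cite[Theorem 3.1]{PD}}]\label{L:typeII}
Let $\xi>0$, and let $K$ be sufficiently large in terms of $\xi$. Suppose that $H_1,H_2\ge x^\xi$ and $H_1H_2\asymp x$. Let $F$ satisfy $|F(h)|\le1$ and $F(\ell h)=F(h)$ for all $h\ge1$ and $\ell\in\cQ$. Let $I\subseteq[H_1,2H_1]$ be an interval, and let $\beta_n$ be supported on the $W$-rough integers in $[H_2,2H_2]$, with $|\beta_n|\le1$. Then,
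\[
\sum_{m\in I}\sum_n\Bigl(\one_{m\text{ prime}}-\frac{\one_{m\text{ is $W$-rough}}}{V(W)\log m}\Bigr)\beta_n\,F(mn-1)\,\cW(mn-1)\ll\frac{x}{L^6}.
\]
\end{lemma}

The second lemma is a special case of \cite[Corollary 1.1]{FR}. That result covers moduli of size $Q$ when $N\le Q^{-11/12}x^{17/36-\varepsilon}$, and the Siegel--Walfisz condition it requires holds for primes.

\begin{lemma}\label{L:FR}
Let $\varepsilon>0$, $x^\varepsilon\le N\le x^{1/100}$ and $MN/2\le x\le4MN$. Let $\alpha_m$ be supported in $(M,2M]$ with $|\alpha_m|\le1$, and let $\beta_n$ be the indicator function of the primes in a subinterval of $(N,2N]$. Then,
\[
\sum_{d\le x^{0.504}}\Biggl|\sum_{\substack{x<mn\le2x\\ mn\equiv-1\bmod d}}\alpha_m\beta_n-\frac1{\varphi(d)}\sum_{\substack{x<mn\le2x\\(mn,d)=1}}\alpha_m\beta_n\Biggr|\ll_\varepsilon\frac{x}{L^3}.
\]
\end{lemma}

Below, $\gamma$ is Euler's constant.

\begin{lemma}\label{L:buchstab}
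For fixed $U\ge1$ and $y\to\infty$,
\[
\sum_{\substack{1<n\le y^U\\ n\text{ is $y$-rough}}}\frac1n=(U+1)e^{-\gamma}-1+O(Ue^{-U})+o(1),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
Let $\omega$ be Buchstab's function. The asymptotic formula for the number of rough integers (cf.~\cite[Ch.~III.6]{Ten}) and partial summation show that the sum tends to $\int_1^U\omega(u)\,du$. Since $(u\omega(u))'=\omega(u-1)$ for $u>2$ and $2\omega(2)=1$, the integral equals $(U+1)\omega(U+1)-1$. It remains to use $\omega(u)=e^{-\gamma}+O(e^{-u})$, which is proved in the same chapter.
\end{proof}

\subsection{The Sifted Sequence}
The parameters are chosen in the following order. First comes a small absolute constant $\eta\in(0,1/300)$, specified in \S\ref{S:end}, and we put $y=x^\eta$. Next, we fix $K$ so that Lemma \ref{L:typeII} holds with $\xi=\eta/2$. Thus, $K$ is also absolute. Then, $\delta$ and $z$ are given, and $x\to\infty$.

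Let $\cH$ be the set of positive integers $h\equiv2\bmod4$ all of whose odd prime factors lie in $(z,x^\delta]$. Let $\cR$ be the set of primes in $(x^{\delta/2},x^\delta]$, and let $j(h)$ be the number of primes of $\cR$ that divide $h$. Define
\[
b(h)=j(h)\,\one_{\cH}(h)\,\cW(h),\qquad a(h)=b(h)\,\one_{x<h\le2x}.
\]
For $h\le3x$ we have $j(h)\le3/\delta$, and therefore
\begin{equation}\label{E:F}
b(h)=\frac3\delta\,F(h)\cW(h),\qquad\text{where }F(h)=\one_{\cH}(h)\min\{1,\delta j(h)/3\}.
\end{equation}
For large $x$ the primes of $\cQ$ lie in $(z,x^{\delta/2}]$. Hence, $F(\ell h)=F(h)$ for $\ell\in\cQ$, as Lemma \ref{L:typeII} requires.

For even $h$, define a multiplicative function $g_h$ and a singular series by
\[
g_h(d)=\frac{\one_{(d,h)=1}}{\varphi(d)},\qquad
\mathfrak S(h)=\prod_\ell\frac{1-g_h(\ell)}{1-1/\ell}\ge2\prod_{\ell>2}\Bigl(1-\frac1{(\ell-1)^2}\Bigr)>1,
\]
and put
\[
X=\sum_ha(h)\,\mathfrak S(h).
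\]

\begin{lemma}\label{L:mass}
For $x\ge x_0(\delta,z)$ we have $X\gg_\delta x/\log z$.
\end{lemma}
\begin{proof}
Let $k=\lceil3/(2\delta)\rceil$ and $\varepsilon=\delta/10$, so that $0.66\,\delta\le1/k\le0.67\,\delta$. Consider the integers
\[
h=2\,\ell_1\cdots\ell_K\,t\,r_1\cdots r_k\in(x,2x],
\]
where $\ell_i\in\cQ_i$, the integer $t\le x^\varepsilon$ is $z$-rough and has no prime factor in $\cQ$, and $r_1,\dots,r_k$ are primes with $r_1,\dots,r_{k-1}\in[x^{(1-\varepsilon)/k},x^{1/k}]$. Once the other factors are chosen, $r_k$ ranges over the primes in $(Y,2Y]$, where
\[
Y=\frac{x}{2\ell_1\cdots\ell_K\,t\,r_1\cdots r_{k-1}},\qquad x^{1/k-\varepsilon-o(1)}\le Y\le x^{1/k+\varepsilon}.
\]
Hence, all the $r_i$ lie in $\cR$. It follows that $h\in\cH$, that $a(h)\ge(V_1\cdots V_K)^{-1}$, and that each $h$ is obtained at most $k!$ times.

There are $\gg Y/L$ choices for $r_k$. The sum of $1/\ell_i$ over $\cQ_i$ is $V_i$, and the sum of $1/r_i$ is $\gg_\delta1$ for each $i<k$. Thus,
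\[
X\gg_\delta\frac xL\sum_t\frac1t\ge\frac xL\,V(z)\prod_{\ell\in\cQ}\Bigl(1-\frac1\ell\Bigr)\sum_{n\le x^\varepsilon}\frac1n\gg_\delta\frac x{\log z}.\qedhere
\]
\end{proof}

Next, we write
\[
\sum_{h\equiv-1\bmod d}a(h)=\sum_ha(h)g_h(d)+R_d.
\]
Multiplying an integer by a prime of $\cR$ changes neither $\one_{\cH}$ nor $\cW$. Consequently,
\[
b(h)=\sum_{\substack{mr=h\\ r\in\cR}}\one_{\cH}(m)\cW(m).
\]
Splitting $m$ and $r$ into dyadic ranges gives $O(L)$ sums to which Lemma \ref{L:FR} applies, and we get
\begin{equation}\label{E:level}
\sum_{d\le x^{0.504}}|R_d|\ll_\delta\frac x{L^2}.
\end{equation}

\begin{lemma}\label{L:typeI}
Let $w\in\{W,y\}$ and $s=L/(300\log w)$. For $y$-rough $n\le\sqrt x$,
\[
S(n,w):=\sum_{m\text{ is $w$-rough}}a(mn-1)=\bigl(1+O(e^{-s})+o(1)\bigr)V(w)\sum_ha(h)\mathfrak S(h)g_h(n)+R(n,w)
\]
uniformly in $n$. Here, the implied constant is absolute, and $\sum_n|R(n,w)|\ll_\delta x/L^2$.
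\end{lemma}
\begin{proof}
Let $\lambda_d^\pm$ be the upper and lower bound weights of level $x^{1/300}$ given by the fundamental lemma of the sieve (cf.~\cite[Lemma 6.3]{IK}), restricted to $d\mid\prod_{\ell\le w}\ell$. They satisfy $|\lambda_d^\pm|\le1$. Each such $d$ is coprime to $n$, so $S(n,w)$ lies between the two numbers
\[
\sum_d\lambda_d^\pm\sum_{h\equiv-1\bmod nd}a(h)=\sum_ha(h)g_h(n)\sum_d\lambda_d^\pm g_h(d)+\sum_d\lambda_d^\pm R_{nd}.
\]
If $a(h)\ne0$, then $g_h(2)=0$ and $g_h(\ell)\le1/(\ell-1)$. Thus, the sieve has dimension one uniformly in $h$, and
\[
\sum_d\lambda_d^\pm g_h(d)=\bigl(1+O(e^{-s})\bigr)\prod_{\ell\le w}(1-g_h(\ell))=\bigl(1+O(e^{-s}+L/W)\bigr)V(w)\mathfrak S(h).
\]
In the last step we used that $h$ has $O(L)$ prime factors. Finally, $nd\le x^{0.504}$, and the product $nd$ determines $n$ and $d$. The bound for the remainders therefore follows from \eqref{E:level}.
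\end{proof}

\subsection{Chebyshev's Identity}
We want to evaluate
\[
\Pi=\sum_pa(p-1)\log p.
\]
For square-free $N$, the number $\log N$ is the sum of $\log m$ over the factorizations $N=mn$ with $m$ prime. Only $O(x/y)$ of the $y$-rough integers up to $3x$ fail to be square-free. We multiply by $a(N-1)$, sum over the $y$-rough $N$, and sort the factorizations by the sizes of $m$ and $n$. Since $mn>x$, they cannot both be at most $\sqrt x$. This gives
\begin{equation}\label{E:cheb}
\Sigma_0=\Pi+\Sigma_1+\Sigma_2+\Sigma_3+o(x).
\end{equation}
Here, with $m$ running over the primes, and $n$ and $N$ over the $y$-rough integers,
\begin{align*}
\Sigma_0&=\sum_Na(N-1)\log N,&
\Sigma_1&=\sum_{y<m\le\sqrt x}S(m,y)\log m,\\
\Sigma_2&=\sum_{1<n\le\sqrt x}\ \sum_ma(mn-1)\log m,&
\Sigma_3&=\sum_{m,n>\sqrt x}a(mn-1)\log m.
\end{align*}
In $\Sigma_3$ both variables are at most $3\sqrt x$. There are $O(\sqrt x/\log y)$ choices for $n$, so $\Sigma_3=o(x)$.

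By Lemma \ref{L:mass}, any term that is $o(x)$ is also $o(X)$. Put $\theta=\eta^{-1}e^{-1/(300\eta)}$. The constants implied by $O(\theta)$ below are absolute.

\subsubsection{The sums $\Sigma_0$ and $\Sigma_1$}
We have $\Sigma_0=(L+O(1))S(1,y)$, and $LV(y)\to e^{-\gamma}/\eta$ by Mertens' theorem. Lemma \ref{L:typeI} then gives
\begin{equation}\label{E:S0}
\Sigma_0=\Bigl(\frac{e^{-\gamma}}\eta+O(\theta)+o(1)\Bigr)X.
\end{equation}
Uniformly for $h\le2x$,
\[
\sum_{y<m\le\sqrt x}g_h(m)\log m=\Bigl(\frac12-\eta+o(1)\Bigr)L,
\]
since omitting the primes $m\mid h$ changes the sum by $O(L/y)$. Using Lemma \ref{L:typeI} again, we obtain
\begin{equation}\label{E:S1}
\Sigma_1=\Bigl(\Bigl(\frac1{2\eta}-1\Bigr)e^{-\gamma}+O(\theta)+o(1)\Bigr)X.
\end{equation}

\subsubsection{The sum $\Sigma_2$}
Here we let $m$ run over all integers, and write $\alpha_m$ for the expression in parentheses in Lemma \ref{L:typeII}. Note that $|\alpha_m|\le1$ for $m\ge\sqrt x/2$. We have
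\begin{equation}\label{E:diff}
\Sigma_2-\frac1{V(W)}\sum_{1<n\le\sqrt x}S(n,W)=\sum_{1<n\le\sqrt x}\ \sum_{x<mn-1\le2x}\alpha_m\,b(mn-1)\log m,
\end{equation}
where $n$ is still $y$-rough. In particular, $n>y$ and $\sqrt x<m\le3x/y$.

We cover the range of $m$ by $O(L^4)$ consecutive intervals $I=(u,u(1+L^{-3})]$ with $\sqrt x/2\le u\le3x/y$. For $m\in I$, we replace $\log m$ by $\log u$, and the condition $x<mn-1\le2x$ by $x<un\le2x$. There are $O(xL)$ pairs $(m,n)$ in all, so the first change costs $O_\delta(x/L^2)$. The second affects only the $O(x/L^2)$ pairs for which $mn$ is within $O(x/L^3)$ of $x$ or $2x$, so it costs $O_\delta(x/L)$.

By \eqref{E:F}, the sum belonging to $I$ is now $3\delta^{-1}\log u$ times a sum of the kind in Lemma \ref{L:typeII}. Indeed, we take $H_1=u$ and $H_2=x/u\ge y/3$, and let $\beta_n$ be the indicator function of the $y$-rough integers in $(1,\sqrt x\,]\cap(x/u,2x/u]$. These are $W$-rough because $y>W$. Hence, each interval contributes $O_\delta(x/L^5)$, and \eqref{E:diff} is $O_\delta(x/L)$.

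We now use Lemma \ref{L:typeI} with $w=W$, for which $s\to\infty$, and find that
\[
\Sigma_2=(1+o(1))\sum_ha(h)\mathfrak S(h)\sum_{1<n\le\sqrt x}g_h(n)+o(x).
\]
For these $n$ we have $\varphi(n)=(1+o(1))n$. Those that are not coprime to $h$ contribute $O(L^2/y)$ to $\sum1/n$. Therefore, Lemma \ref{L:buchstab} with $U=1/(2\eta)$ yields
\begin{equation}\label{E:S2}
\Sigma_2=\Bigl(\Bigl(\frac1{2\eta}+1\Bigr)e^{-\gamma}-1+O(\theta)+o(1)\Bigr)X.
\end{equation}

\subsubsection{Conclusion}\label{S:end}
When \eqref{E:S0}, \eqref{E:S1} and \eqref{E:S2} are inserted in \eqref{E:cheb}, the terms containing $e^{-\gamma}$ cancel, leaving
\[
\Pi=\bigl(1+O(\theta)+o(1)\bigr)X.
\]
The implied constant does not depend on $\eta$, $K$, $\delta$ or $z$. We may thus choose $\eta$ at the outset so that the term $O(\theta)$ is at most $1/4$ in absolute value. Then, $\Pi\ge X/2\gg_\delta x/\log z$ for large $x$.

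Each prime contributes $O_\delta(L)$ to $\Pi$, and every prime that contributes satisfies $p\in(x,3x]$ and $p-1\in\cH$. This proves Proposition \ref{P:sieve}. \qed

\section{Proofs of Theorems \ref{T:coprime} and \ref{T:two}}

\subsection{Preliminaries}
The following lemma was first proved over $\Q(\sqrt{-3})$ in \cite{QRH}. As reported in \cite{Liu}, Cureton and Thorner obtained it for all number fields with $31/32$ in place of $7/8$. Any fixed constant less than $1$ would serve our purpose.

\begin{lemma}[{\cite[Main Theorem]{Liu}}]\label{L:QRH}
For every number field $k$ and every Hecke character $\chi$ of $k$ of finite order, $L(s,\chi)$ has no zero with $\operatorname{Re}s>7/8$.
\end{lemma}

\begin{lemma}\label{L:cheb}
Let $M/\Q$ be a finite Galois extension with group $G$, unramified outside the primes dividing $N$. Let $C\subseteq G$ be stable under conjugation. Then, with an absolute implied constant,
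\[
\sum_{\substack{p\le x,\ p\nmid N\\ \Frob_p\subseteq C}}\log p\ll\frac{|C|}{|G|}\,x+|C|\,x^{9/10}\log(2N|G|).
\]
\end{lemma}
\begin{proof}
We follow Lagarias and Odlyzko \cite{LO}. We may assume that $C$ is the conjugacy class of an element $\sigma$. Let $H=\langle\sigma\rangle$ and $k=M^H$. Regard each character $\chi$ of $H$ as a primitive Hecke character of $k$, with conductor $\mathfrak f_\chi$, and put $A_\chi=|d_k|\,\mathrm N\mathfrak f_\chi$.

By Lemma \ref{L:QRH}, every zero of $L(s,\chi)$ is at distance at least $1/40$ from the line $\operatorname{Re}s=9/10$. Hence, \cite[Lemmas 5.4 and 5.6]{LO} give
\[
\frac{L'}{L}\Bigl(\frac9{10}+it,\chi\Bigr)\ll\log A_\chi+[k:\Q]\log(|t|+2).
\]
Moving the integral of $-\frac{L'}{L}(s,\chi)\Gamma(s)x^s$ from $\operatorname{Re}s=2$ to this line, we get
\[
\sum_{\mathfrak a}\Lambda(\mathfrak a)\chi(\mathfrak a)e^{-\mathrm N\mathfrak a/x}=\one_{\chi=1}\,x+O\bigl(x^{9/10}(\log A_\chi+[k:\Q])\bigr).
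\]
We multiply by $\overline{\chi(\sigma)}$ and sum over $\chi$. We have $\prod_\chi A_\chi=|d_M|$, and $\log|d_M|\le|G|\log(N|G|)$ by \cite[Proposition 6]{Serre81}. So the right side becomes
\[
x+O\bigl(|G|x^{9/10}\log(2N|G|)\bigr).
\]
On the left, every term is non-negative, by orthogonality of the characters of $H$ modulo the relevant inertia group. If $p\nmid N$ and $\Frob_p=C$, then exactly $|G|/(|C||H|)$ primes of $k$ of degree one above $p$ have Frobenius element $\sigma$. Together, they contribute $(|G|/|C|)e^{-p/x}\log p$. The lemma follows.
\end{proof}

Let $B\ge3$. By a \emph{$B$-family} we mean an integer $N\ge1$ together with, for each prime $\ell>B$, a Galois extension $M_\ell/\Q$ with group $G_\ell$ and a conjugation-stable set $C_\ell\subseteq G_\ell$, such that
\[
M_\ell\text{ is unramified outside }N\ell,\qquad|G_\ell|\le\ell^B,\qquad\frac{|C_\ell|}{|G_\ell|}\le\frac B{\ell^2}.
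\]
A prime $p\nmid N$ is \emph{bad} for the family if $\Frob_p\subseteq C_\ell$ for some prime $\ell>B$ dividing $p-1$.

\begin{prop}\label{P:family}
Let $B\ge3$. There are a constant $c>0$ and sets of primes $\cP(x)\subseteq(x,3x]$, independent of any family, with the following properties.
\begin{enumerate}
\item $|\cP(x)|\ge c\,x/\log x$ for all large $x$.
\item If $p\in\cP(x)$, then $p\equiv3\bmod4$ and every odd prime factor of $p-1$ exceeds $B$.
\item For each $B$-family, and all $x$ large in terms of that family, at most $(c/12)\,x/\log x$ primes of $\cP(x)$ are bad.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\delta=1/(100B)$ and $z\ge B$. Let $\cP(x)$ be the set of primes in Proposition \ref{P:sieve}, and put $c=c(\delta)/\log z$. Then, (1) and (2) hold.

If $p\in\cP(x)$ is bad, the prime $\ell$ responsible lies in $(z,x^\delta]$. By Lemma \ref{L:cheb}, the number of such $p$ is
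\[
\ll\frac1{\log x}\sum_{z<\ell\le x^\delta}\Bigl(\frac{Bx}{\ell^2}+\ell^Bx^{9/10}\log(2N\ell^{B+1})\Bigr)\ll\frac{Bx}{z\log x}+x^{23/25}\log(2N),
\]
with absolute implied constants, since $(B+1)\delta\le1/50$. As $(\log z)/z\to0$, we can choose $z$ in terms of $B$ alone so that the first term contributes at most $(c/24)\,x/\log x$. The second term is $o(x/\log x)$.
\end{proof}

\begin{lemma}\label{L:curves}
Let $E/\Q$ be a non-CM curve. For $\ell>37$, let $M_\ell=\Q(E[\ell])$, regard $G_\ell$ as a subgroup of $\GL_2(\F_\ell)$, and let $C_\ell$ be the set of its unipotent elements. This is a $37$-family with $N=N_E$. Moreover, if $p\nmid N_E$, $\ell>37$ and $\ell\mid\kappa_p$, then $\Frob_p\subseteq C_\ell$.
\end{lemma}
\begin{proof}
The field $M_\ell$ is unramified outside $N_E\ell$, and $|G_\ell|\le\ell^4$. If $\ell\mid\kappa_p$, then $\Frob_p$ has determinant $p\equiv1$ and trace $a_p\equiv2$ modulo $\ell$, so it is unipotent.

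By work of Mazur, Serre, Bilu--Parent--Rebolledo and Zywina, $G_\ell$ is either $\GL_2(\F_\ell)$ or a subgroup of index at most $3$ in the normalizer of a non-split Cartan subgroup (cf.~\cite[Proposition 1.13]{Zywina}; see also \cite{LL}). In the first case, $|C_\ell|=\ell^2$ and
\[
\frac{|C_\ell|}{|G_\ell|}=\frac{\ell}{(\ell-1)^2(\ell+1)}\le\frac2{\ell^2}.
\]
In the second case, $\ell\nmid|G_\ell|$, so $C_\ell=\{1\}$. The ratio is then at most $3/(2(\ell^2-1))\le2/\ell^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
If $E$ has CM, its supersingular primes have density $1/2$, and $\kappa_p=2$ for each of them with $p\ge5$.

Assume now that $E$ is a non-CM curve, and take $c$ and $\cP(x)$ from Proposition \ref{P:family} with $B=37$. Let $x$ be large, and suppose that $p\in\cP(x)$ is not bad for the family of Lemma \ref{L:curves}. An odd prime dividing $\kappa_p$ would exceed $37$ and would make $p$ bad. Since also $4\nmid p-1$, we get $\kappa_p\le2$.

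Thus, at least $(11c/12)\,x/\log x$ primes $p\le3x$ have $\kappa_p\le2$. The constant $c$ is absolute, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{T:coprime}}
Curves with $j=1728$ have a rational point of order $2$. For any other curve, $\Delta_E$ and $j-1728$ lie in the same square class. Hence, the CM curves without a rational point of order $2$ account for only finitely many classes. We put these classes in $\mathcal D$, together with the trivial class.

Keep $c$ and $\cP(x)$ as in the previous proof, and put $c_0=c/40$. Let $E_1,\dots,E_n$ be non-CM curves without rational points of order $2$, whose discriminants lie in distinct non-trivial square classes. Suppose that, for each of them, the primes with $\kappa_p=1$ have upper density less than $c_0$. It is enough to show that $n\le16/c$.

Each field $\Q(E_i[2])$ has Galois group $S_3$. Their quadratic subfields $\Q(\sqrt{\Delta_{E_i}})$ are distinct, so the fields are pairwise linearly disjoint. For large $p$, the number $|E_i(\F_p)|$ is odd exactly when $\Frob_p$ has order $3$ in $S_3$. Put
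\[
f_i(p)=\one_{|E_i(\F_p)|\text{ is odd}}-\frac13.
\]
By the Chebotarev density theorem, $f_i^2$ has mean value $2/9$ over the primes, while $f_if_j$ has mean value $0$ for $i\ne j$. Therefore,
\begin{equation}\label{E:orth}
\sum_{x<p\le3x}\Bigl(\sum_{i=1}^nf_i(p)\Bigr)^2=\Bigl(\frac{4n}9+o(1)\Bigr)\frac x{\log x}.
\end{equation}

If $p\in\cP(x)$ and $|E_i(\F_p)|$ is odd, then either $p$ is bad for the family attached to $E_i$, or $\kappa_p=1$ for $E_i$. For large $x$, the number of such primes is thus at most
\[
\Bigl(\frac c{12}+3c_0+o(1)\Bigr)\frac x{\log x}\le\frac c6\cdot\frac x{\log x}\le\frac{|\cP(x)|}6.
\]
It follows that $\sum_{p\in\cP(x)}f_i(p)\le-|\cP(x)|/6$ for every $i$. Summing over $i$, and using Cauchy's inequality and \eqref{E:orth}, we obtain
\[
\frac{n^2|\cP(x)|^2}{36}\le|\cP(x)|\Bigl(\frac{4n}9+o(1)\Bigr)\frac x{\log x}.
\]
Since $|\cP(x)|\ge c\,x/\log x$, letting $x\to\infty$ gives $n\le16/c$. \qed

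\section{Proofs of Theorems \ref{T:forms} and \ref{T:AV}}

In each case it suffices to exhibit a $B$-family such that the conclusion holds at every large prime of $\cP(x)$ that is not bad. Proposition \ref{P:family} then gives positive lower density. The number $B$ may now depend on the form or the variety.

\subsection{Proof of Theorem \ref{T:forms}}
Let $f$ have weight $k$ and level $N$. Let $\rho_\ell$ be the representation modulo $\ell$ attached to $f$, and let $\chi_\ell$ be the cyclotomic character modulo $\ell$. Let $M_\ell$ be the field cut out by $(\rho_\ell,\chi_\ell)$. It is unramified outside $N\ell$, and
\[
G_\ell\subseteq\{(\sigma,u)\in\GL_2(\F_\ell)\times\F_\ell^\times:\det\sigma=u^{k-1}\}.
\]
For all large $\ell$, the image of $\rho_\ell$ contains the perfect group $\SL_2(\F_\ell)$ (cf.~\cite{Ribet}). Taking commutators, we see that $G_\ell$ contains $\SL_2(\F_\ell)\times\{1\}$. Since $\chi_\ell$ is onto, the inclusion above is an equality, and $|G_\ell|=(\ell-1)\ell(\ell^2-1)\le\ell^4$.

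Let $C_\ell$ consist of the pairs $(\sigma,1)$ for which $\sigma$ has trace $t$. At most $\ell(\ell+1)$ elements of $\SL_2(\F_\ell)$ have a given trace, so $|C_\ell|/|G_\ell|\le(\ell-1)^{-2}$. We thus have a $B$-family for large $B$.

If a prime $\ell>B$ divides both $a_f(p)-t$ and $p-1$, then $p$ is bad. Hence, the greatest common divisor is at most $2$ for every large $p\in\cP(x)$ that is not bad. \qed

\subsection{Proof of Theorem \ref{T:AV}}
Let $N$ be the conductor of $A$ and $M_\ell=\Q(A[\ell])$. This field is unramified outside $N\ell$, and $|G_\ell|\le\ell^{4g^2}$. Fix a polarization. For large $\ell$, it identifies $G_\ell$ with a subgroup of $\GSp_{2g}(\F_\ell)$, and the multiplier $\nu$ is the cyclotomic character.

\begin{lemma}\label{L:fixed}
Let $C_\ell$ be the set of elements of $G_\ell$ whose fixed space has dimension greater than $g$. Then, $|C_\ell|/|G_\ell|\ll_A\ell^{-2}$.
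\end{lemma}
\begin{proof}
We may assume that $\ell$ is large, so that $A$ has good reduction at $\ell$. A subspace of dimension greater than $g$ is not isotropic, and so $\nu=1$ on $C_\ell$. By a theorem of Serre (cf.~\cite[Th\'eor\`eme 3]{Win}), the group $U$ of scalars in $G_\ell$ satisfies $|U|\gg_A\ell$.

Put $n=(2g)!$, and let $\psi$ be a fundamental character of level $n$, mapping an inertia group at $\ell$ onto $\F_{\ell^n}^\times$. By Raynaud's theorem (cf.~\cite[Corollaire 3.4.4]{Raynaud}), inertia acts on the semisimplification of $A[\ell]\otimes\overline\F_\ell$ through characters that are products of distinct members of $\psi,\psi^\ell,\dots,\psi^{\ell^{n-1}}$. The cyclotomic character is the product of all $n$ of them.

Choose $\tau$ in the inertia group so that $\psi(\tau)$ generates $\F_{\ell^n}^\times$. After raising $\tau$ to a power of $\ell$, we may assume that it acts semisimply on $A[\ell]$. Its powers then give elements $D(t)\in G_\ell$, one for each $t\in\F_{\ell^n}^\times$. Write $t_i=t^{\ell^i}$ for $0\le i<n$. In a fixed basis over $\overline\F_\ell$, the matrix $D(t)$ is diagonal, its entries are fixed square-free monomials in the $t_i$, and $\nu(D(t))=t_0\cdots t_{n-1}$.

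Fix $\sigma\in G_\ell$, and now regard $t_0,\dots,t_{n-1},u$ as independent coordinates on affine space over $\overline\F_\ell$. The equation
\[
u^2\nu(\sigma)\,t_0\cdots t_{n-1}=1
\]
defines an irreducible variety $Y$ of dimension $n$, which is stable under $u\mapsto-u$. Let $Z\subseteq Y$ be the closed set on which $u\sigma D-1$ has rank less than $g$. The eigenspaces of $\sigma D$ for $1/u$ and $-1/u$ cannot both have dimension greater than $g$. Hence, $Z\ne Y$ and $\dim Z\le n-1$. Also, $Z$ is defined by equations of degree $O_g(1)$.

The $t_i$ are obtained by an invertible linear substitution from the coordinates of $t$ in an $\F_\ell$-basis of $\F_{\ell^n}$. An algebraic set of dimension at most $n-1$ and bounded degree contains $O(\ell^{n-1})$ points of $\F_\ell^{n+1}$. Thus, only $O_g(\ell^{n-1})$ pairs $(t,u)\in\F_{\ell^n}^\times\times U$ satisfy $u\sigma D(t)\in C_\ell$. Summing over $\sigma$, we get
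\[
|C_\ell|\,(\ell^n-1)\,|U|\ll_g|G_\ell|\,\ell^{n-1},
\]
which proves the lemma.
\end{proof}

To prove (1), we use the sets $C_\ell$ of Lemma \ref{L:fixed}. They form a $B$-family for large $B$. Let $p\in\cP(x)$ be large, and suppose that the $\ell$-part of $A(\F_p)$ needs more than $g$ generators for some odd $\ell$. Then, $\ell\ne p$, since the $p$-rank is at most $g$. So the fixed space of $\Frob_p$ on $A[\ell]$ has dimension greater than $g$.

The roots of the characteristic polynomial of Frobenius are permuted by $\alpha\mapsto p/\alpha$. Modulo $\ell$, the roots $1$ and $p$ therefore have the same multiplicity. As this multiplicity exceeds $g$, we must have $p\equiv1\bmod\ell$. Hence, $\ell>B$ and $p$ is bad. This proves (1).

To prove (2), let $C_\ell$ be instead the set of elements of $\Sp_{2g}(\F_\ell)$ that have $1$ as an eigenvalue. The group $\Sp_{2g}(\F_\ell)$ is transitive on non-zero vectors, so its elements fix one non-zero vector on average. Each element of $C_\ell$ fixes at least $\ell-1$ of them. Since $\Sp_{2g}(\F_\ell)$ has index $\ell-1$ in $G_\ell$, we get $|C_\ell|/|G_\ell|\le(\ell-1)^{-2}$. So these sets also form a $B$-family for large $B$. A prime $\ell>B$ dividing both $|A(\F_p)|$ and $p-1$ makes $p$ bad, and (2) follows. \qed

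\end{document}
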